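\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\haus}{\mathcal{H}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\graph}{\mathrm{graph}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Minimal graphs over convex domains]{A short proof of the Bernstein theorem for minimal graphs over convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edelen and Wang proved that a minimal graph over a convex domain $\Omega \subsetneq \R^n$ is flat whenever its boundary values are linear. We derive this from integration by parts and the Cauchy--Schwarz inequality, and extend the argument to their theorem on mass-minimizing currents.
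\end{abstract}

\maketitle

\section{Introduction}

Solutions of the minimal surface equation on all of $\R^n$ are linear when $n \leq 7$, by work of Bernstein, De Giorgi, Almgren and Simons (see \cite{Simons}), and need not be when $n \geq 8$ \cite{BDG}. Edelen and Wang \cite{EW} discovered that the dimension plays no role once the graph has a flat, convex boundary. The purpose of this note is to give an elementary proof of their result. Throughout, linear functions may have a constant term.

\begin{theorem}[\cite{EW}]\label{thm:main1}
Let $\Omega \subsetneq \R^n$ be non-empty, open and convex, and let $l : \R^n \to \R$ be linear. Every solution $u \in C^2(\Omega) \cap C^0(\overline{\Omega})$ of
\[
\Div \left( \frac{Du}{\sqrt{1+|Du|^2}} \right) = 0 \text{ in } \Omega, \qquad u = l \text{ on } \del\Omega
\]
is linear. Unless $\Omega$ is a half-space, the only solution is $l$.
\end{theorem}

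In \cite{EW} this is deduced from the following statement about currents, which we also prove. Graphs are oriented by the upward normal, and boundaries by the outward normal.

\begin{theorem}[\cite{EW}]\label{thm:main2}
With $\Omega$ and $l$ as above, put $G = \graph(l|_{\R^n \setminus \overline{\Omega}})$, and let $E \subset \R^{n+1}$ coincide with $\{x_{n+1} < l\}$ outside $\overline{\Omega} \times \R$. Assume that $T = \del[E] - [G]$ is a mass-minimizing integral $n$-current in $\R^{n+1}$. If $\Omega$ is a half-space, then $T$ is a half-hyperplane of multiplicity one. Otherwise $T = [\graph(l|_\Omega)]$.
\end{theorem}

The half-space case of Theorem \ref{thm:main1} was obtained earlier in \cite{JWZ} for solutions of linear growth. The proof in \cite{EW} treats half-spaces, slabs and the remaining domains separately. It uses compactness of minimizing currents, the maximum principle of \cite{SW}, and a classification of tangent cones. The classification comes either from \cite{HS}, or from an induction on dimension based on Allard's regularity theorem \cite{All72} and the Hopf lemma. Du, Mooney, Yang and Zhu \cite{DMYZ} gave a second proof of Theorem \ref{thm:main1}. They consider the same three cases, and study large-scale rescalings of the graph by means of barriers and an ABP-type measure estimate. Their method covers anisotropic functionals, which ours does not.

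Our proof of Theorem \ref{thm:main1} handles every $\Omega$ at once, and needs no compactness theorem, regularity theory, barrier or maximum principle. For Theorem \ref{thm:main2} we add only the basic theory of sets of finite perimeter.

\vspace{3mm}

Here is the argument. Place $\Omega$ in $\{x_n > 0\}$ with $0 \in \del\Omega$ and $l(0) = 0$. Extend $u$ by $l$, and let $M$ be its graph over $\{x_n > 0\}$, with upward normal $\nu$. Let $\theta$ be the angle of rotation about the $(n-1)$-plane $\del M$, and let $\xi$ be the unit vector in the direction of increasing $\theta$. Since $\xi$ is divergence-free and tangent to spheres about $0$, the amount $F(r)$ by which the area ratio of $M$ exceeds that of a half-hyperplane is an average of $1 - \nu\cdot\xi$. The function $F$ is bounded and non-decreasing. Testing the first variation with $\theta$ times the rotation field bounds the average of $1 - (\nu\cdot\xi)^2$ by a multiple of $\sqrt{rF'(r)}$, so this average tends to zero at infinity. Now $\nu$ and $\xi$ both point upward, so they can be almost opposite only in thin wedges along the wall $\{x_n = 0\}$, and these wedges contribute little to $F$. Hence $F \equiv 0$, which means that $\theta$ is constant on $M$.

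Several ingredients are borrowed. Showing that the area ratio at infinity is that of a half-hyperplane is the plan of \cite{EW} for half-spaces. Monotonicity for a minimal surface joined to the exterior cone over its boundary is due to Gromov \cite{Gro} and Ekholm, White and Wienholtz \cite{EWW}. The angular test field goes back to Allard's study of stationary cones with linear boundary \cite[Section 5]{All75} (see also \cite[Appendix B]{Bou}); we apply it to $M$ itself and keep the error term. Both \cite{EW} and \cite{DMYZ} use area minimization to exclude extra vertical sheets, and our estimate in the thin wedges plays that role. What we add is the combination of these ideas with the calibration $\xi$, which makes it unnecessary to take a limit of rescaled graphs. Each of them is proved below in the form we need.

\begin{remark}
For Theorem \ref{thm:main1} we use only that $\Omega$ is a connected open subset of $\{x_n > 0\}$ with $\lambda\Omega \subset \Omega$ for $0 < \lambda < 1$. The theorem therefore holds for all such domains, convex or not.
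\end{remark}

\section{Preliminaries}

Points of $\R^{n+1}$ are written $x = (x', x_{n+1})$, and $B_r \subset \R^{n+1}$ is the open ball of radius $r$ about $0$. Integrals over hypersurfaces are taken with respect to $\haus^n$. On a hypersurface $M$ with unit normal $\nu$ we write $\Div_M X = \Div X - \nu \cdot D_\nu X$. Fix a smooth $\chi : \R \to [0,1]$ equal to $0$ on $(-\infty, 1]$ and to $1$ on $[2, \infty)$.

By a rigid motion of $\R^n$ and a vertical translation, we arrange that $0 \in \del\Omega$, $\Omega \subset \{x_n > 0\}$ and $l(0) = 0$. Convexity then gives
\begin{equation}\label{eqn:star}
\lambda\Omega \subset \Omega \quad \text{for } 0 < \lambda \leq 1.
\end{equation}
Set
\[
P = \graph(l), \quad \Gamma = P \cap \{x_n = 0\}, \quad E_0 = \{x_{n+1} < l\}, \quad Z = \overline{\Omega} \times \R.
\]
The plane $\Gamma^\perp$ has an orthonormal basis $e_n, p$ with $\kappa := p \cdot e_{n+1} > 0$. Define cylindrical coordinates, and a unit vector field $\xi$ on $\R^{n+1} \setminus \Gamma$, by
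\[
x = y + \rho(\cos\theta\, e_n + \sin\theta\, p), \quad y \in \Gamma,\ \rho > 0, \qquad \xi = -\sin\theta\, e_n + \cos\theta\, p.
\]
Write $H_\alpha = \{\theta = \alpha\}$. When $|\alpha| < \pi/2$, this half-hyperplane has upward normal $\xi$, and is the graph over $\{x_n > 0\}$ of
\[
l_\alpha(x') = l(x_1, \ldots, x_{n-1}, 0) + \kappa^{-1} x_n \tan\alpha.
\]
In particular $l = l_{\theta_0}$ for some $|\theta_0| < \pi/2$. We let $\theta$ range over $(\theta_0 - \pi, \theta_0 + \pi]$, so that it is smooth away from $P \cap \{x_n \leq 0\}$. The field $\rho\xi = x_n p - (x \cdot p) e_n$ is linear and skew-symmetric, and
\begin{equation}\label{eqn:xi}
\Div \xi = 0, \quad \xi \cdot x = \xi \cdot D\rho = 0, \quad D\theta = \xi/\rho, \quad \xi \cdot e_{n+1} = \kappa\cos\theta.
\end{equation}

We measure area with the $C^1$ weights
\[
\phi_r = r^{-n}\big(1 - |x|^2/r^2\big)_+^2.
\]
They satisfy $D\phi_r = -\psi_r x$, where $\psi_r = 4r^{-n-2}(1 - |x|^2/r^2)_+$. The number $m = \int_{H_\alpha} \phi_r$ depends only on $n$.

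Call a set $E$ of locally finite perimeter \emph{admissible} if it agrees with $E_0$ almost everywhere outside $Z$. For such a set, let $\nu$ be the outward normal of the reduced boundary $\del^* E$, and put
\[
M = \del^* E \cap \{x_n \geq 0\}, \qquad F(r) = F_E(r) = \int_M \phi_r - m = \int_{\del^* E} \phi_r - 2m.
\]
The function $F$ is $C^1$ on $(0, \infty)$.

For Theorem \ref{thm:main1} we need only the subgraphs $E = \{x_{n+1} < v\}$ of functions in
\[
\cA = \{ v \in C^0(\R^n) \cap W^{1,1}_{loc}(\R^n) : v = l \text{ on } \R^n \setminus \Omega \},
\]
and we then write $F_v$ for $F_E$. In this case $M$ is the graph of $v$ over $\{x_n > 0\}$, with area element $\sqrt{1+|Dv|^2}\,dx'$ and upward normal $\nu$. The divergence theorem on $E$ follows by mollifying $v$, so no geometric measure theory is involved. We will often use that two Sobolev functions have the same gradient almost everywhere on the set where they agree.

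\begin{lemma}\label{lem:excess}
For every admissible set, $F(r) = \int_M \phi_r\,(1 - \nu\cdot\xi) \geq 0$.
\end{lemma}

\begin{proof}
By \eqref{eqn:xi}, the compactly supported $C^1$ field $\chi(\rho/\delta)\phi_r\xi$ is divergence-free. Its fluxes through $\del^* E$ and through $P$ therefore vanish. These two boundaries agree in $\{x_n < 0\}$, so the fluxes through $M$ and $H_{\theta_0}$ are equal. Letting $\delta \to 0$ gives $\int_M \phi_r\, \nu\cdot\xi = m$.
\end{proof}

The next lemma is the heart of both proofs.

\begin{lemma}\label{lem:tilt}
Let $E$ be admissible, and assume that
\begin{enumerate}
\item[(a)] $F(r) \leq c(n)$ for all $r > 0$;
\item[(b)] $rF'(r) \geq \int_M \psi_r\, (x\cdot\nu)^2$ for all $r > 0$;
\item[(c)] $\int_M \Div_M X = 0$ for all $X \in C^1_c(\R^{n+1} \setminus P, \R^{n+1})$.
\end{enumerate}
Then
\begin{equation}\label{eqn:tilt}
\lim_{r \to \infty} \int_M \phi_r\,\big(1 - (\nu\cdot\xi)^2\big) = 0.
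\end{equation}
\end{lemma}

\begin{proof}
Let $X = (\theta - \theta_0)\,\phi_r\,\rho\xi$. Skew-symmetry gives $\Div_M(\rho\xi) = 0$, so by \eqref{eqn:xi}
\begin{equation}\label{eqn:divX}
\Div_M X = \phi_r\,\big(1 - (\nu\cdot\xi)^2\big) + (\theta - \theta_0)\,\rho\,\psi_r\,(\nu\cdot\xi)(x\cdot\nu).
\end{equation}
We claim that this has integral zero over $M$. The distance to $P$ is $h = \rho|\sin(\theta - \theta_0)|$. On $M$ we have $|\theta - \theta_0| \leq \pi/2 + |\theta_0| < \pi$, and hence $|X| \leq c(n, r, \theta_0)\, h$. Apply (c) to $\chi(h/\delta)X$. The term containing $\chi'$ is at most a fixed multiple of $\haus^n(M \cap B_r \cap \{0 < h < 2\delta\})$, which tends to $0$ with $\delta$. Thus $\int_{M \setminus P} \Div_M X = 0$. Almost everywhere on $M \cap P$ we have $\theta = \theta_0$ and $\nu = \pm\xi$, so \eqref{eqn:divX} vanishes there. The claim follows.

Since $\rho^2\psi_r \leq c(n)\phi_{2r}$, the claim, Cauchy--Schwarz, (a) and (b) give
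\[
\int_M \phi_r\,\big(1 - (\nu\cdot\xi)^2\big) \leq \pi \Big( \int_M \rho^2\psi_r \Big)^{1/2} \Big( \int_M \psi_r\,(x\cdot\nu)^2 \Big)^{1/2} \leq c(n) \sqrt{rF'(r)}.
\]
Use this at a radius $s \in [r, 2r]$ for which $rF'(s) = F(2r) - F(r)$. As $\phi_r \leq 2^n\phi_s$, the integral in \eqref{eqn:tilt} is at most $c(n)\sqrt{F(2r) - F(r)}$. This tends to $0$ because $F$ is bounded and non-decreasing.
\end{proof}

The last lemma of this section is the usual calibration inequality for minimal graphs, with a weight.

\begin{lemma}\label{lem:compare}
Let $u$ be as in Theorem \ref{thm:main1}, extended by $l$ outside $\Omega$. On $\Omega$ put $W = \sqrt{1+|Du|^2}$ and $\nu = (-Du, 1)/W$. Then $u \in \cA$, and for all $v \in \cA$ and $r > 0$,
\begin{equation}\label{eqn:compare}
F_u(r) \leq F_v(r) + \int_\Omega \int_{v(x')}^{u(x')} \nu(x') \cdot D\phi_r(x', t)\, dt\, dx'.
\end{equation}
\end{lemma}

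\begin{proof}
If $\zeta \in C^0(\R^n)$ vanishes outside $\Omega$, then its truncation $\zeta_\delta = \mathrm{sign}(\zeta)(|\zeta| - \delta)_+$ is supported in $\Omega$ for each $\delta > 0$. Let $w = u - l$ and $0 \leq \eta \in C^1_c(\R^n)$. Testing the equation with $\eta w_\delta$, and using $Du \cdot Dw/W \geq W - 1 - |Dl|$, we get
\[
\int_{\{|w| > \delta\}} \eta W \leq \int_{\R^n} \big( |w||D\eta| + (1 + |Dl|)\eta \big).
\]
The right side is independent of $\delta$. So the gradients $Dw_\delta = 1_{\{|w| > \delta\}} Dw$ of the locally Lipschitz functions $w_\delta$ converge in $L^1_{loc}(\R^n)$ as $\delta \to 0$. Since $w_\delta \to w$ uniformly, $u \in \cA$.

Now let $\zeta(x') = \int_{v(x')}^{u(x')} \phi_r(x', t)\,dt$. This function lies in $C^0 \cap W^{1,1}$, has compact support, and vanishes outside $\Omega$. Testing the equation with $\zeta_\delta$ and letting $\delta \to 0$ gives $\int_\Omega Du \cdot D\zeta/W = 0$. By the chain rule, almost everywhere in $\Omega$,
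\[
\frac{Du \cdot D\zeta}{W} = \phi_r(x', u)\, W - \phi_r(x', v)\, \frac{1 + Du \cdot Dv}{W} - \int_v^u \nu \cdot D\phi_r\, dt.
\]
Integrate this over $\Omega$. As $1 + Du \cdot Dv \leq W\sqrt{1+|Dv|^2}$, and $u = v$ outside $\Omega$, we obtain \eqref{eqn:compare}.
\end{proof}

\section{Proof of Main Theorems}

Theorem \ref{thm:main1} comes from three choices of $v$ in \eqref{eqn:compare}: the linear function, a dilation of $u$, and a truncation of $u$.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $E$ be the subgraph of the extended function $u$, and $F = F_u$. We first check the hypotheses of Lemma \ref{lem:tilt}. Hypothesis (c) holds because $M \setminus P$ is a properly embedded $C^2$ minimal hypersurface of $\R^{n+1} \setminus P$. The choice $v = l$ gives $F(r) \leq \int_{\R^{n+1}} |D\phi_r| = c(n)$, which is (a).

Next take $v = u_\lambda := \lambda u(\cdot/\lambda)$ with $0 < \lambda < 1$. This lies in $\cA$ by \eqref{eqn:star}, and $F_v(r) = F(r/\lambda)$. Because $u \in \cA$, as $\lambda \to 1$ we have $u_\lambda \to u$ locally uniformly and
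\[
\frac{u - u_\lambda}{1 - \lambda} \to u - x' \cdot Du \quad \text{in } L^1_{loc}(\R^n).
\]
The limit equals $W\, x\cdot\nu$ at the point $x = (x', u(x'))$, and it vanishes almost everywhere outside $\Omega$. Dividing \eqref{eqn:compare} by $1 - \lambda$ and letting $\lambda \to 1$, we find
\[
-rF'(r) \leq \int_M (x\cdot\nu)(\nu \cdot D\phi_r) = -\int_M \psi_r\,(x\cdot\nu)^2.
\]
This is (b), and so \eqref{eqn:tilt} holds.

Finally, let $\alpha = \pi/2 - \eps$, with $\eps > 0$ so small that $\alpha > |\theta_0|$. Take
\[
v = \max\{l_{-\alpha}, \min\{u, l_\alpha\}\} \text{ on } \{x_n > 0\}, \qquad v = l \text{ on } \{x_n \leq 0\}.
\]
Then $v \in \cA$, since $l_{-\alpha} \leq l \leq l_\alpha$ on $\{x_n \geq 0\}$, with equality on $\{x_n = 0\}$. The region between the graphs of $u$ and $v$ lies in the wedges $\{\alpha \leq |\theta| \leq \pi/2\}$, over which $|D\phi_r|$ has integral $c(n)\eps$. Over $\{x_n > 0\}$, the graph of $v$ consists of $M \cap \{|\theta| < \alpha\}$ and of subsets of $H_{\pm\alpha}$, on which its normal is $\xi$ almost everywhere. Hence \eqref{eqn:compare}, together with Lemma \ref{lem:excess} applied to $v$, gives
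\[
F(r) \leq \int_{M \cap \{|\theta| < \alpha\}} \phi_r\,(1 - \nu\cdot\xi) + c(n)\eps.
\]
On $M \cap \{|\theta| < \alpha\}$ we have $\nu \cdot e_{n+1} > 0$ and $\xi \cdot e_{n+1} \geq \kappa\sin\eps$, so that $2(1 + \nu\cdot\xi) = |\nu + \xi|^2 \geq \kappa^2\sin^2\eps$. Therefore
\[
F(r) \leq \frac{2}{\kappa^2\sin^2\eps} \int_M \phi_r\,\big(1 - (\nu\cdot\xi)^2\big) + c(n)\eps.
\]
Let $r \to \infty$, using \eqref{eqn:tilt}, and then let $\eps \to 0$. As $F$ is non-negative and non-decreasing, we conclude that $F \equiv 0$.

By Lemma \ref{lem:excess}, $\nu = \xi$ on the graph of $u$ over $\Omega$. So $D\theta$ is normal to this connected hypersurface, and $\theta$ is constant on it. In other words, $u = l + a x_n$ in $\Omega$ for some $a \in \R$. If $\Omega \neq \{x_n > 0\}$, then $\del\Omega$ contains a point with $x_n > 0$, and the boundary condition there forces $a = 0$.
\end{proof}

\vspace{3mm}

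In Theorem \ref{thm:main2} the normal need not point upward, so the third step above must be replaced. We use the following standard facts about sets of locally finite perimeter (see \cite{Mag}, \cite{Sim}).
\begin{enumerate}
\item[(i)] A sequence of sets with locally uniformly bounded perimeters subconverges in $L^1_{loc}$ to a set of locally finite perimeter. For $0 \leq \phi \in C^0_c$, the quantity $\int_{\del^* E} \phi$ is lower semicontinuous under this convergence.
\item[(ii)] The derivative of perimeter along the flow of $X \in C^1_c$ is $\int_{\del^* E} \Div_{\del^* E} X$.
\item[(iii)] For almost every $s$, the perimeter of $(E' \cap B_s) \cup (E \setminus B_s)$ in $\overline{B_s}$ is $\haus^n(\del^* E' \cap B_s) + \haus^n((E \triangle E') \cap \del B_s)$.
\end{enumerate}
From now on we identify sets which differ by a null set.

\begin{lemma}\label{lem:wedges}
Let $E$ be admissible, and suppose that $\int_E \Div Y = 0$ for every $Y \in C^1_c(\{x_n > 0\}, \R^{n+1})$ with $Y \cdot \xi \equiv 0$. Then $E$ is a finite union of wedges with edge $\Gamma$, and $M$ consists of an odd number $k$ of half-hyperplanes $H_\alpha$ with $|\alpha| \leq \pi/2$. In particular $F_E \equiv (k-1)m$. If $E \neq E_0$, then $\Omega = \{x_n > 0\}$.
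\end{lemma}

\begin{proof}
In $\{x_n > 0\}$ the distributional derivatives of $1_E$ with respect to $y$ and $\rho$ vanish, so $1_E$ is a function of $\theta$ there. It has finitely many jumps, since $E$ has finite perimeter in $B_1$. Along a circle around $\Gamma$ the number of jumps is even, and exactly one occurs in $\{x_n < 0\}$. So $k$ is odd. If $E \neq E_0$, then the closed set $Z$ contains a wedge, and hence some $H_\alpha$ with $|\alpha| < \pi/2$. Thus $\overline{\Omega} = \{x_n \geq 0\}$, and the last assertion follows by convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The set $E$ is admissible, as $\del[E] = T + [G]$ has locally finite mass. For any admissible $E'$, the current $T' = \del[E'] - [G]$ is supported in $Z$, so the mass measures satisfy $\|\del[E']\| = \|T'\| + \|[G]\|$. It follows that $E$ minimizes perimeter among its admissible, compactly supported modifications. By (iii), for any admissible $E'$ and almost every $s$,
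\[
\haus^n(\del^* E \cap B_s) \leq \haus^n(\del^* E' \cap B_s) + \haus^n((E \triangle E') \cap \del B_s).
\]
Multiplying by the value of $|D\phi_r|$ on $\del B_s$ and integrating in $s$, we obtain a substitute for \eqref{eqn:compare}:
\begin{equation}\label{eqn:compare2}
F(r) \leq F_{E'}(r) + \int_{E \triangle E'} |D\phi_r|.
\end{equation}

We again check the hypotheses of Lemma \ref{lem:tilt}. Taking $E' = E_0$ gives (a). Hypothesis (c) holds because $T$ is stationary away from $\spt\,\del T \subset P$, and $T = \del[E]$ outside $P$. For (b), observe that the forward flow of $-\phi_r x$ preserves $E_0$, and maps $Z$ into itself by \eqref{eqn:star}. It therefore preserves admissibility, and (ii) gives
\[
0 \leq -\int_{\del^* E} \Div_{\del^* E}(\phi_r x) = \int_{\del^* E} \big( r\,\del_r\phi_r - \psi_r\,(x\cdot\nu)^2 \big) = rF'(r) - \int_M \psi_r\,(x\cdot\nu)^2.
\]
Hence \eqref{eqn:tilt} holds, and $F$ increases to a finite limit $F(\infty)$.

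By (a) and (i), there are $r_i \to \infty$ such that $E_i = E/r_i$ converges in $L^1_{loc}$ to a set $C$. This set is admissible by \eqref{eqn:star}, and $F_C \leq F(\infty)$. If $Y$ is as in Lemma \ref{lem:wedges}, then Cauchy--Schwarz, (a) and \eqref{eqn:tilt} give
\[
\Big| \int_{E_i} \Div Y \Big| \leq \int_{\del^* E_i} |Y| \sqrt{1 - (\nu\cdot\xi)^2} \to 0.
\]
So Lemma \ref{lem:wedges} applies to $C$. Moreover, suppose $C'$ is a set all of whose dilates are admissible. Applying \eqref{eqn:compare2} to $E' = r_i C'$ at radius $r_i r$, and letting $i \to \infty$, we get
\begin{equation}\label{eqn:limit}
F(\infty) \leq F_{C'}(r) + \int_{C \triangle C'} |D\phi_r| \quad \text{for all } r > 0.
\end{equation}

We claim that $k = 1$ for $C$. If $k \geq 3$, then $\Omega = \{x_n > 0\}$, and two consecutive faces $H_\alpha$, $H_\beta$ of $C$ in $Z$ satisfy $|\alpha - \beta| \leq \pi/2$. We cut this corner in the usual way. Let $S \subset \Gamma^\perp$ be the triangle whose vertices are $0$ and the unit vectors at angles $\alpha$ and $\beta$, and put
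\[
C' = C \triangle \big( (\Gamma \cap B_L) + S \big).
\]
All dilates of $C'$ are admissible. In passing from $C$ to $C'$ we exchange two sides of the prism, each of width $1$, for one side of width at most $\sqrt{2}$. We also add at most $c(n)L^{n-2}$ of area over $\Gamma \cap \del B_L$. For a fixed large $L$, the perimeter therefore drops by some $\gamma > 0$. As $r \to \infty$ we have $r^n\phi_r \to 1$ in $C^1_{loc}$, so
\[
r^n \Big( F_{C'}(r) - F_C(r) + \int_{C \triangle C'} |D\phi_r| \Big) \to -\gamma.
\]
Since $F_C \leq F(\infty)$, this contradicts \eqref{eqn:limit} and proves the claim.

Thus $F_C \equiv 0$, and \eqref{eqn:limit} with $C' = C$ shows that $F \equiv 0$. By Lemma \ref{lem:excess}, $\nu = \xi$ almost everywhere on $M$. Lemma \ref{lem:wedges} now applies to $E$ itself, and shows that $M$ is a single half-hyperplane $H_\alpha$. If $\Omega$ is a half-space, this says that $T = [H_\alpha]$. Otherwise the same lemma gives $E = E_0$, and $T = [\graph(l|_\Omega)]$.
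\end{proof}

\end{document}
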